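\documentclass[twocolumn]{aastex631}
\usepackage{amsmath}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Floor on the Cosmological Entropy from Merging Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every black hole merger adds to the horizon entropy of the universe. The existing budget for this process, $1.1\times10^{93}\,k$, covers stellar-mass binaries and rests on a population model. Pulsar timing arrays now report a gravitational-wave background that is commonly attributed to far heavier binaries. Adopting that interpretation, we convert its amplitude $A$ into an entropy bound that holds for every history of seeding, accretion and repeated mergers, with radiative losses included. We obtain three results. First, we find the exact minimum of $\sum m_1m_2$ over all such histories, at fixed background and for any present-day mass function. It implies a merger entropy of at least $6.7\times10^{103}\,k$ for $A=2.4\times10^{-15}$ and a black hole mass density $\rho_\bullet=1.8\times10^6\,M_\odot\,{\rm Mpc}^{-3}$. This floor scales as $A^3\rho_\bullet^{-1/2}$ and exceeds the existing budget by more than ten orders of magnitude. Second, the conversion to entropy uses $\Delta S\ge(8\pi/5)m_1m_2$. We prove this at small mass ratio for all subextremal spins and all inclinations, and at every mass ratio for two standard remnant prescriptions. Published simulations satisfy it, but in full general relativity it remains an assumption. A floor of $8.9\times10^{103}\,k$ on the total horizon entropy does not require it. Third, we remove a bin-width dependence from the stellar budget. This raises that budget more than $120$-fold and, for its published high-redshift fit, moves the crossover with the cosmic microwave background from $z=12.6$ to $z>17$.
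\end{abstract}

\section{Introduction}\label{sec:intro}

Gravitational waves (GWs) from binary black holes (BBHs) record an irreversible process. Horizon area cannot decrease in a merger \citep{Hawking1971}, and area measures entropy \citep{Bekenstein1973}. The area gained has been evaluated for individual events \citep{Gerosa2022}. Summed over all mergers, it is an entry in the entropy budget of the universe.

Earlier inventories \citep{Frampton2009,Egan2010,Profumo2024} count the entropy that black holes hold today and find that supermassive black holes (SMBHs) dominate it. They do not separate what mergers produced from what collapse and accretion produced. \citet{Kephart2003} discussed the entropy generated when SMBHs are assembled by mergers. \citet{Izaurieta2026} recently reconstructed the entropy production history from accretion and starlight. The closest work to ours is \citet[][hereafter CJK]{CJK}. They obtained a merger entropy of $1.1\times10^{93}\,k$ from stellar-mass BBHs, and found that it overtakes the entropy of the cosmic microwave background (CMB) at $z=12.6$. Their merger budget omits SMBH binaries, whose rates and merger trees are poorly known.

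Pulsar timing arrays (PTAs) offer a way around that ignorance. They report evidence for a nanohertz background \citep{Agazie2023,EPTA2023,Reardon2023}, whose power is a sum over past mergers \citep{Phinney2001}. Several studies have bounded this power from above using the local SMBH census. \citet{Zhu2019} allowed one equal-mass merger per black hole. \citet{SatoPolito2024} summed an infinite, mass-conserving, equal-mass hierarchy, and \citet{Mingarelli2026} applied that sum to a newer census. We borrow the equal-mass hierarchy from these works, but ask a different question: what is the least entropy that mergers can produce while generating the observed background?

In Sec.~\ref{sec:methods} we relate both the entropy and the background to the binary masses. In Sec.~\ref{sec:results} we solve the minimization and present the new budget. In Sec.~\ref{sec:implications} we revisit the crossover with the CMB, primordial black holes (PBHs), and the total entropy of black holes. All numbers follow from closed formulas and published inputs.

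\section{Methods}\label{sec:methods}

\subsection{Entropy for Merging Binary Black Holes}\label{sec:single}

We set $G=c=\hbar=k=1$, restoring units in numerical results. A Kerr black hole of mass $m$ and angular momentum $\mathbf J$ has entropy
\begin{equation}\label{eq:S}
S=2\pi\left(m^2+\sqrt{m^4-|\mathbf J|^2}\right).
\end{equation}
For a binary, let $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\eta=\mu/M$. The remnant has mass $m_{\rm f}=M-E_{\rm GW}$. We write the entropy gain as
\begin{equation}\label{eq:g}
\Delta S=S_{\rm f}-S_1-S_2=8\pi g\,m_1m_2 ,
\end{equation}
which defines $g$. In physical units, $8\pi M_\odot^2=2.098\times10^{77}\,k$.

We need two facts about mergers that are quasi-circular by the time they plunge:
\begin{align}
E_{\rm GW}&\le\epsilon\mu\quad\text{with }\epsilon=1/2,\label{eq:H1}\\
g&\ge1/5.\label{eq:H2}
\end{align}
The area theorem gives only $g\ge0$. Sections~\ref{sec:single}--\ref{sec:comparable} establish how far Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}) can be proved.

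Let the remnant have dimensionless spin $0\le a<1$ along the unit vector $\mathbf n$, and put $\sigma=\sqrt{1-a^2}$. Define $e$ and $\ell$ by
\begin{align}
m_{\rm f}^2&=m_1^2+m_2^2+2m_1m_2\,e,\label{eq:e}\\
\mathbf n\cdot(\mathbf J_{\rm f}-\mathbf J_1-\mathbf J_2)&=m_1m_2\,\ell .\label{eq:l}
\end{align}
Equation~(\ref{eq:e}) is the effective-one-body energy map \citep{Buonanno1999}.

\begin{proposition}\label{prop:firstlaw}
For all masses and spin vectors,
\begin{equation}\label{eq:Gamma}
g\ \ge\ \Gamma(a;e,\ell)\equiv\frac{2(1+\sigma)e-a\ell}{4\sigma}.
\end{equation}
\end{proposition}

\noindent\textit{Proof.} For any Kerr black hole with $J=|\mathbf J|\le m^2$,
\[
(m^2-aJ)^2-\sigma^2(m^4-J^2)=(am^2-J)^2\ge0 .
\]
Since $\mathbf n\cdot\mathbf J\le J$, Eq.~(\ref{eq:S}) gives
\[
S\le\frac{2\pi}{\sigma}\left[(1+\sigma)m^2-a\,\mathbf n\cdot\mathbf J\right].
\]
The remnant satisfies this with equality. Subtracting the inequalities for the two progenitors gives Eq.~(\ref{eq:Gamma}). $\square$

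The right side of Eq.~(\ref{eq:Gamma}) is the first-law expression for a test particle with specific energy $e$ and axial angular momentum $\ell$. It therefore bounds the entropy gain at finite mass ratio as well.

\subsection{Entropy for a Plunge from the Last Stable Orbit}\label{sec:isso}

At small mass ratio, a quasi-circular inspiral ends at the innermost stable spherical orbit. Then $(e,\ell)$ tend to the specific energy and axial angular momentum $(E,L)$ of that orbit.

\begin{proposition}\label{prop:isso}
For every $0\le a<1$ and every inclination, the innermost stable spherical orbit has $\Gamma(a;E,L)>1/5$ and $E\ge1/\sqrt3$.
\end{proposition}

\noindent\textit{Proof.} For $a=0$ we have $\Gamma=E=\sqrt{8/9}$. Take $a>0$ and unit mass, so that the horizons lie at $r_\pm=1\pm\sigma$.

\textit{Prograde equatorial orbit.} The standard solution \citep{Bardeen1972} can be written in terms of its radius $r_I$ and $y=\sqrt{3r_I-2}\in(1,4)$:
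\begin{gather*}
E_0=\frac{y}{\sqrt{y^2+2}},\qquad L_0=\frac{2(1+2y)}{\sqrt{27}},\\
a=\frac{(4-y)\sqrt{y^2+2}}{\sqrt{27}},\qquad \sigma^2=\frac{(y-1)^3(5-y)}{27}.
\end{gather*}
In particular $E_0\ge1/\sqrt3$. Direct expansion gives
\[
E_0-\frac{aL_0}{2}=\frac{(y-1)^2(2y^2-3y-8)}{27\sqrt{y^2+2}} .
\]
With $\tau=y-1$, Eq.~(\ref{eq:Gamma}) becomes
\begin{equation}\label{eq:Gamma0}
\Gamma_0=\frac{1+\tau-(9-\tau-2\tau^2)\sqrt{\tau/[27(4-\tau)]}}{2\sqrt{3+2\tau+\tau^2}} .
\end{equation}
For $\tau\ge2$ the factor $9-\tau-2\tau^2$ is negative, so $\Gamma_0\ge E_0/2>1/5$. For $0\le\tau\le2$ we use
\begin{gather*}
\sqrt{4-\tau}\ge2-0.3\tau,\\
\sqrt{3+2\tau+\tau^2}\le1.74+0.8\tau,\\
9-\tau-2\tau^2\le4.6\,(2-0.3\tau).
\end{gather*}
The first two follow from concavity and convexity by checking the endpoints. The third is a quadratic inequality with negative discriminant. The subtracted term in Eq.~(\ref{eq:Gamma0}) is thus at most $0.89\sqrt\tau$, and $\Gamma_0>1/5$ follows from
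\[
0.304-0.89\sqrt\tau+0.68\,\tau>0 .
\]
This holds because $0.89^2<4\times0.304\times0.68$.

\textit{Any inclination.} The radial potential \citep{Carter1968} is
\[
R=P^2-(r-r_+)(r-r_-)\left[r^2+(L-aE)^2+C\right],
\]
where $P(r)=E(r^2+a^2)-aL$ and $C\ge0$ is the Carter constant of the bound orbit. The marginally stable orbit is a triple root $r_I>r_+$, so that \citep[e.g.,][]{Dyson2023}
\[
R=(1-E^2)(r_I-r)^3(r-r_4).
\]
The cubic and constant coefficients give $(1-E^2)(3r_I+r_4)=2$ and $r_4\ge0$. Writing $P_\pm=P(r_\pm)$, we have $R(r_-)=P_-^2\ge0$, so $r_4\le r_-$.

Put $u=r_I-1>\sigma$ and $v=1-r_4\in[\sigma,1]$. Then
\begin{gather*}
E^2=1-\frac{2}{3u+4-v},\qquad |P_\pm|=\sqrt{1-E^2}\,p_\pm,\\
p_\pm=(u\mp\sigma)^{3/2}(v\pm\sigma)^{1/2}.
\end{gather*}
A future-directed orbit has $P(r_I)>0$. The form of $R$ shows that $P$ has no zero on $[r_+,r_I]$, so $P_+>0$. Also $\Gamma=P_+/(4\sigma)$ and $P_+-P_-=4\sigma E$. Using $P_+-P_-\le P_++|P_-|$, we obtain
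\begin{align}
\Gamma&\ge\frac{E}{1+p_-/p_+},\label{eq:incl1}\\
F(u,v)\equiv\frac{p_++p_-}{\sqrt{3u+2-v}}&\ge2\sqrt2\,\sigma ,\label{eq:incl2}
\end{align}
with equality in both if $P_-\le0$.

The prograde equatorial orbit has $C=0$, hence $(u,v)=(u_0,1)$. It also has $P_-=2r_-E_0-aL_0\le0$, because $r_-\le a$ and $L_0\ge2E_0$. The last inequality follows from $1+2y\ge3y^{2/3}$ and $y^2+2\ge3y^{2/3}$. This orbit therefore saturates Eqs.~(\ref{eq:incl1}) and (\ref{eq:incl2}).

The function $F$ increases with $v$. It also increases strictly with $u$, since
\[
\partial_u\ln p_\pm\ge\frac{3}{2(u+\sigma)}>\frac{3}{2(3u+2-v)} .
\]
Thus $F(u,1)\ge F(u,v)\ge F(u_0,1)$, which gives $u\ge u_0$. Finally, $E$ increases with $u$ and decreases with $v$, while $p_-/p_+$ does the opposite. Hence $E\ge E_0$, and Eq.~(\ref{eq:incl1}) gives $\Gamma\ge\Gamma_0$. $\square$

This proves Eq.~(\ref{eq:H2}) in the test-mass limit. It also proves Eq.~(\ref{eq:H1}) there, since $E_{\rm GW}/\mu\to1-E\le0.423$. The constant $1/5$ is nearly optimal: Eq.~(\ref{eq:Gamma0}) gives $0.217$ at $\tau=0.3$, where $a\simeq0.998$.

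\subsection{Entropy for Comparable Masses}\label{sec:comparable}

Two standard remnant prescriptions for aligned spins give the remnant the orbital angular momentum $m_1m_2L$ of its own last stable orbit, so that $\ell=L$. \citet{BKL2008} take $m_{\rm f}=M$, which gives $e=1$. \citet{Kesden2008} takes $m_{\rm f}=M-\mu(1-E)$, which gives $e=E+\eta(1-E)^2/2$. In both cases $e\ge E$. Propositions~\ref{prop:firstlaw} and \ref{prop:isso} then prove Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}) for these prescriptions at every mass ratio, whenever the remnant is subextremal.

These prescriptions omit the radiation emitted during plunge and ringdown. For Eq.~(\ref{eq:H1}) we can include it through the numerical-relativity fit of \citet{BMR2012}, which covers generic spins:
\[
\frac{E_{\rm GW}}{\mu}=(1-4\eta)[1-E(\tilde a)]+4\eta\,[4q_0+16q_1\tilde a(\tilde a+1)].
\]
Here $q_0=0.04827$, $q_1=0.01707$, $E(\tilde a)$ is the equatorial value, and $\tilde a$ is the projected total spin in units of $M^2$. With $\xi=4\eta\le1$ we have $|\tilde a|\le1-\xi/2$, so $\tilde a(\tilde a+1)\le2-5\xi/4$. Therefore
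\[
E_{\rm GW}/\mu\le0.423+0.317\,\xi-0.341\,\xi^2<1/2 .
\]

For Eq.~(\ref{eq:H2}) we turn to published simulations. Table~\ref{tab:nr} evaluates both quantities for remnants listed by \citet{Khan2016}, including their most strongly aligned case at each mass ratio. All entries have $g\ge0.37$, well above $1/5$. This is evidence rather than proof, and we treat Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}) as stated assumptions for general binaries.

\begin{table}[t]
\caption{Entropy gain and radiated energy, evaluated from the remnant masses and spins in Table~I of \citet{Khan2016}.}\label{tab:nr}
\centering
\begin{tabular}{cccccc}
\hline\hline
$m_1/m_2$ & $a_1,\ a_2$ & $m_{\rm f}/M$ & $a$ & $E_{\rm GW}/\mu$ & $g$\\
\hline
1 & $-0.95,-0.95$ & 0.9681 & 0.3757 & 0.13 & 1.15\\
1 & $0,\ 0$ & 0.9516 & 0.6865 & 0.19 & 0.56\\
1 & $0.6,\ 0.6$ & 0.9269 & 0.8578 & 0.29 & 0.40\\
1 & $0.98,\ 0.98$ & 0.8892 & 0.9470 & 0.44 & 0.45\\
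4 & $0.75,\ 0.75$ & 0.9573 & 0.8628 & 0.27 & 0.39\\
8 & $0.85,\ 0.85$ & 0.9746 & 0.8948 & 0.26 & 0.38\\
18 & $0.4,\ 0$ & 0.9943 & 0.5046 & 0.11 & 0.58\\
\hline
\end{tabular}
\end{table}

\subsection{Merger Histories and the GW Background}\label{sec:background}

By a \textit{history} we mean a finite collection of merger trees in a large comoving volume. Black holes may be born with any mass at any time. Between mergers their masses may grow arbitrarily, but do not decrease. Each merger obeys Eq.~(\ref{eq:H1}). We place no restriction on mass ratios, delay times or the number of generations.

All sums below are per unit comoving volume. Summing over mergers, define
\begin{equation}\label{eq:WQ}
W=\sum w,\quad w=\frac{m_1m_2}{M^{1/3}},\quad Q=\sum m_1m_2 .
\end{equation}
The quantity $w$ is the chirp mass to the power $5/3$. The merger entropy density is $s_{\rm merge}=\sum\Delta S$, so Eq.~(\ref{eq:H2}) gives $s_{\rm merge}\ge8\pi Q/5$. Total entropies are $S=sV_{\rm obs}$, with $V_{\rm obs}=3.52\times10^{80}\,{\rm m^3}=1.198\times10^{13}\,{\rm Mpc^3}$ as in CJK.

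A circular inspiral radiates $w(\pi f_r)^{2/3}/3$ per logarithmic interval of source frequency $f_r$, at leading order. The theorem of \citet{Phinney2001} then gives the characteristic strain
\begin{equation}\label{eq:phinney}
h_c^2(f)=\frac{4f^{-4/3}}{3\pi^{1/3}}\,W_A,\qquad W_A=\sum\frac{w}{(1+z)^{1/3}} .
\end{equation}
As usual in this formula, a binary that radiates in the band is counted as merging. The remaining time is short for the relevant masses: $5\times10^7$ yr at 3 nHz for a chirp mass of $10^8M_\odot$.

For a measured spectrum $h_c=A(f/{\rm yr^{-1}})^{-2/3}$, we define $W_A$ by the first equality in Eq.~(\ref{eq:phinney}):
\begin{equation}\label{eq:WA}
W_A=4.85\times10^{11}\left(\frac{A}{2.4\times10^{-15}}\right)^2M_\odot^{5/3}\,{\rm Mpc^{-3}} .
\end{equation}
Redshift and the loss of orbital energy to gas or stars can only weaken the signal of a circular binary. Hence
\begin{equation}\label{eq:Wcirc}
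W\ge W_A .
\end{equation}

Eccentricity redistributes energy in frequency and needs a separate argument. Assume that the environment does not supply orbital energy. A Keplerian binary radiates at integer multiples of its orbital frequency. The energy it emits below $f_r$ is therefore at most its binding energy at orbital frequency $f_r$, which is $w(2\pi f_r)^{2/3}/2$. After redshifting, the GW energy density below an observed frequency $f_2$ is at most $(2\pi f_2)^{2/3}W/2$. The measured spectrum on a band $[f_1,f_2]$ contains
\[
\frac\pi4\int_{f_1}^{f_2}f^2h_c^2\,d\ln f=\frac{\pi^{2/3}}{2}W_A\left(f_2^{2/3}-f_1^{2/3}\right).
\]
For arbitrary eccentricities in the band it follows that
\begin{equation}\label{eq:Wecc}
W\ge2^{-2/3}\left[1-(f_1/f_2)^{2/3}\right]W_A .
\end{equation}

\section{Results}\label{sec:results}

\subsection{Minimum over Merger Histories}\label{sec:minimum}

The background fixes a lower limit on $W$, while the entropy is controlled by $Q$. A merger of mass $M$ contributes to them in the ratio $M^{1/3}$, so light binaries make the background at the lowest entropy cost. The supply of mass limits how much light binaries can contribute. We now solve this trade-off exactly.

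Let $0\le\epsilon\le1/2$, and define
\begin{equation}\label{eq:kappa}
\kappa_p=4\left[(1-\epsilon/4)^p-2^{1-p}\right].
\end{equation}
For $\epsilon=1/2$, $\kappa_{5/3}=0.682$ and $\kappa_2=17/16$. Write $\bar m=M-\epsilon\mu$ for the lightest remnant that Eq.~(\ref{eq:H1}) allows.

\begin{lemma}\label{lem}
For all $m_1,m_2>0$,
\begin{align}
\bar m^{5/3}-m_1^{5/3}-m_2^{5/3}&\ge\kappa_{5/3}\,w,\label{eq:L1}\\
\bar m^2-m_1^2-m_2^2&\le\kappa_2\,m_1m_2 .\label{eq:L2}
\end{align}
Both are equalities when $m_1=m_2$.
\end{lemma}

\noindent\textit{Proof.} By homogeneity take $M=1$, so that $w=m_1m_2=\eta$. The left side of Eq.~(\ref{eq:L2}) is $\eta(2-2\epsilon+\epsilon^2\eta)$, and $\kappa_2=2-2\epsilon+\epsilon^2/4$. Equation~(\ref{eq:L2}) follows from $\eta\le1/4$.

For Eq.~(\ref{eq:L1}), put $m_{1,2}=(1\pm\sqrt\delta)/2$, so that $\eta=(1-\delta)/4$. The left side is $\eta[K(\delta)+D(\eta)]$, where
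\[
K=\frac{1-m_1^{5/3}-m_2^{5/3}}{\eta},\qquad D=\frac{(1-\epsilon\eta)^{5/3}-1}{\eta}.
\]
The binomial series gives $m_1^{5/3}+m_2^{5/3}=2^{-2/3}\sum_{j\ge0}c_j\delta^j$ with $c_j=\binom{5/3}{2j}>0$. Here $c_0=1$, $c_1=5/9$, and setting $\delta=1$ shows that $\sum_jc_j=2^{2/3}$. Thus
\[
K=2^{4/3}\sum_{j\ge1}c_j\left(1+\delta+\dots+\delta^{j-1}\right),
\]
and
\[
K(\delta)-K(0)\ge2^{4/3}\left(2^{2/3}-\tfrac{14}{9}\right)\delta\ge0.08\,\delta .
\]
With $\phi(\eta)=(1-\epsilon\eta)^{5/3}$ we also have
\[
D'(\eta)=\int_0^1x\,\phi''(x\eta)\,dx\le\tfrac59\epsilon^2\left(\tfrac78\right)^{-1/3}<0.15 .
\]
Hence $D(1/4)-D(\eta)\le0.04\,\delta$. The sum $K+D$ is therefore smallest at $\delta=0$, where it equals $\kappa_{5/3}$. $\square$

Let $dn$ be the present-day mass function of the black holes in which the trees end. Define its capped moments and mass density by
\begin{equation}
\Phi_p(x)=\int\min(m,x)^p\,dn,\qquad\rho_\bullet=\int m\,dn .
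\end{equation}

\begin{theorem}\label{thm}
Every history satisfies $\kappa_{5/3}W\le\Phi_{5/3}(\infty)$. For $W>0$, choose $m_*$ such that $\Phi_{5/3}(m_*)=\kappa_{5/3}W$. Then
\begin{equation}\label{eq:main}
Q\ \ge\ \frac{\Phi_2(m_*)}{\kappa_2}\ \ge\ \frac{(\kappa_{5/3}W)^{3/2}}{\kappa_2\,\rho_\bullet^{1/2}} .
\end{equation}
The first inequality is sharp for every mass function and every $m_*$. The second is an equality when all present-day masses equal $m_*$.
\end{theorem}

\noindent\textit{Proof.} We use a potential function, as in dynamic programming. Suppose $U(m)\ge0$ is nondecreasing, and a quantity $r$ obeys
\begin{equation}\label{eq:step}
r\le U(m_{\rm f})-U(m_1)-U(m_2)
\end{equation}
at every merger. Births and accretion cannot lower the sum of $U$ over the black holes present. Summing Eq.~(\ref{eq:step}) over the history therefore gives
\begin{equation}\label{eq:telescope}
\sum r\le\int U\,dn .
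\end{equation}
Taking $U=m^{5/3}$ and $r=\kappa_{5/3}w$, Eq.~(\ref{eq:L1}) proves the first claim. Since $\Phi_{5/3}$ is continuous and vanishes at zero, $m_*$ exists.

Now set
\begin{gather*}
\lambda=\frac{5\kappa_2}{6\kappa_{5/3}}\,m_*^{-1/3},\qquad \Psi(m)=\frac{m^{5/3}}{\kappa_{5/3}}-\frac{\lambda m^2}{\kappa_2},\\
r(m_1,m_2)=w-\lambda m_1m_2 .
\end{gather*}
The function $\Psi$ rises from zero to its maximum at $m_*$ and then falls. Consequently $U(m)=\Psi(\min(m,m_*))$ is nonnegative, nondecreasing, and at least $\Psi(m)$. Lemma~\ref{lem} gives
\begin{equation}\label{eq:rPsi}
r(m_1,m_2)\le\Psi(\bar m)-\Psi(m_1)-\Psi(m_2).
\end{equation}

We next show that $\lambda>m_*^{-1/3}$. With $\zeta=1-\epsilon/4$,
\[
\tfrac14(5\kappa_2-6\kappa_{5/3})=5\zeta^2-6\zeta^{5/3}+6\cdot2^{-2/3}-\tfrac52 .
\]
This decreases on $0<\zeta\le1$ and equals $0.28$ at $\zeta=1$, so it is positive. For $m_1\ge m_*$ we then have
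\[
\frac{\partial r}{\partial m_1}=m_2\left[M^{-1/3}\left(1-\frac{m_1}{3M}\right)-\lambda\right]<0,
\]
and likewise for $m_2$.

Replace each $m_i$ by $m_i'=\min(m_i,m_*)$. This cannot lower $r$. It also cannot raise $\bar m$, because $\partial\bar m/\partial m_1=1-\epsilon m_2^2/M^2>0$, and likewise for $m_2$. The new value $\bar m'$ thus obeys $\bar m'\le\bar m\le m_{\rm f}$. Applying Eq.~(\ref{eq:rPsi}) to the replaced masses,
\begin{align*}
r(m_1,m_2)&\le\Psi(\bar m')-\Psi(m_1')-\Psi(m_2')\\
&\le U(m_{\rm f})-U(m_1)-U(m_2).
\end{align*}
This is Eq.~(\ref{eq:step}), and Eq.~(\ref{eq:telescope}) now reads
\[
W-\lambda Q\le\frac{\Phi_{5/3}(m_*)}{\kappa_{5/3}}-\lambda\,\frac{\Phi_2(m_*)}{\kappa_2}.
\]
The first terms on the two sides cancel by the choice of $m_*$, which proves the first inequality in Eq.~(\ref{eq:main}). The second follows from H\"older's inequality, $\Phi_{5/3}\le\Phi_1^{1/3}\Phi_2^{2/3}$, together with $\Phi_1\le\rho_\bullet$.

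For sharpness, build each present-day black hole of mass $m$ as follows. Merge $2^N$ equal seeds in $N$ generations of equal-mass mergers, each radiating $\epsilon\mu$, to reach the mass $\min(m,m_*)$. Supply the rest by accretion. Both parts of Lemma~\ref{lem} are equalities at every merger, so
\begin{align*}
\kappa_{5/3}W&=(1-\theta_{5/3}^N)\,\Phi_{5/3}(m_*),\\
\kappa_2Q&=(1-\theta_2^N)\,\Phi_2(m_*),
\end{align*}
where $\theta_p=2^{1-p}\zeta^{-p}<1$. Letting $N\to\infty$ approaches equality. $\square$

For $\epsilon=0$, the first claim of the theorem recovers the hierarchy factor $4/\kappa_{5/3}=2.70$ of \citet{SatoPolito2024}. The new content is Eq.~(\ref{eq:main}). The history that minimizes $Q$ merges equal masses up to one common mass $m_*$ and grows only by accretion afterwards.

\subsection{Entropy Budget for Supermassive Mergers}\label{sec:smbh}

Combining Theorem~\ref{thm} at $\epsilon=1/2$ with Eqs.~(\ref{eq:H2}) and (\ref{eq:Wcirc}) gives
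\begin{equation}
s_{\rm merge}\ge\frac{8\pi}{5}\times0.530\,W_A^{3/2}\rho_\bullet^{-1/2}.
\end{equation}
We adopt $A=2.4^{+0.7}_{-0.6}\times10^{-15}$ \citep{Agazie2023} and $\rho_\bullet=1.8^{+0.8}_{-0.5}\times10^6\,M_\odot\,{\rm Mpc^{-3}}$ \citep{Liepold2024}, both with 90\% intervals. This density is higher than earlier estimates, which makes the floor more conservative. The central values give $Q\ge1.33\times10^{14}\,M_\odot^2\,{\rm Mpc^{-3}}$ and
\begin{multline}\label{eq:floor}
S_{\rm merge}\ge6.7\times10^{103}\,k\left(\frac{A}{2.4\times10^{-15}}\right)^3\\
\times\left(\frac{\rho_\bullet}{1.8\times10^6\,M_\odot\,{\rm Mpc^{-3}}}\right)^{-1/2}.
\end{multline}
This is $6\times10^{10}$ times the budget of CJK and $10^{14}$ times the entropy of the CMB. If a lower limit $g_0$ other than $1/5$ is preferred, the floor is multiplied by $5g_0$.

\begin{table*}[t]
\caption{Entropy generated by black hole mergers in the observable universe. The supermassive rows assume Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}). Eccentric rows use Eq.~(\ref{eq:Wecc}) with $f_2/f_1=5$. Lower limits are rounded down.}\label{tab:budget}
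\centering
\begin{tabular}{lccc}
\hline\hline
Component and inputs & $A$ [$10^{-15}$] & $\rho_\bullet$ [$M_\odot\,{\rm Mpc^{-3}}$] & $S_{\rm merge}$ [$k$]\\
\hline
Supermassive, fiducial & 2.4 & $1.8\times10^6$ & $\ge6.7\times10^{103}$\\
Supermassive, density of \citet{Izaurieta2026} & 2.4 & $4.2\times10^5$ & $\ge1.3\times10^{104}$\\
Supermassive, least favorable interval endpoints & 1.8 & $2.6\times10^6$ & $\ge2.3\times10^{103}$\\
Supermassive, any eccentricity & 2.4 & $1.8\times10^6$ & $\ge1.7\times10^{103}$\\
Supermassive, reduced amplitude & 1.0 & $1.8\times10^6$ & $\ge4.8\times10^{102}$\\
Reduced amplitude, any eccentricity, all matter in black holes & 1.0 & $4.0\times10^{10}$ & $\ge8\times10^{99}$\\
\hline
Stellar, CJK population recounted (Sec.~\ref{sec:stellar}) & -- & -- & $>1.3\times10^{95}$\\
Stellar, previous work (CJK) & -- & -- & $1.1\times10^{93}$\\
\hline
\end{tabular}
\end{table*}

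Table~\ref{tab:budget} shows how the floor responds to its inputs. \citet{Dai2026} argue that standard noise priors inflate the inferred amplitude, so we include $A=10^{-15}$ as an illustration. That row also applies if binaries supply only 17\% of the fiducial power. The last supermassive row uses no black hole census at all. It bounds $\rho_\bullet$ by the cosmic matter density \citep{Planck2020} and still exceeds the previous budget by nearly seven orders of magnitude.

Equation~(\ref{eq:phinney}) describes the mean background, whereas PTAs observe one realization. By Markov's inequality, the realized power exceeds its mean by a factor $b$ with probability at most $1/b$. Such a fluctuation would lower the floor by $b^{3/2}$.

For circular, GW-driven binaries, Eqs.~(\ref{eq:g}) and (\ref{eq:phinney}) also give a sum rule:
\begin{equation}\label{eq:sumrule}
s_{\rm merge}=8\pi W_A\left\langle g\,[(1+z)M]^{1/3}\right\rangle .
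\end{equation}
The average weights each merger by its contribution to $h_c^2$. The unknown mass scale enters only through a cube root. For $g=0.56$ and the fiducial amplitude, redshifted masses from $10^9$ to $10^{11}M_\odot$ give $S_{\rm merge}$ from $7\times10^{104}\,k$ to $3\times10^{105}\,k$. Unlike Eq.~(\ref{eq:floor}), these values are estimates that depend on the assumed population.

\subsection{Entropy Budget for Stellar Mergers}\label{sec:stellar}

For a comoving merger rate density $\mathcal R$, the entropy accumulated by time $t$ is
\begin{equation}\label{eq:count}
S_{\rm merge}(t)=V_{\rm obs}\int^t\mathcal R\,\langle\Delta S\rangle\,dt' .
\end{equation}
This is the quantity to compare with the CMB entropy in the same comoving volume.

Equation~(6) of CJK instead assigns $\mathcal R\,\Delta V_c\,\Delta t$ mergers to each time bin. Here $\Delta V_c=4\pi\chi^2(1+z)\Delta t$ is the volume of the light-cone shell belonging to that bin, at comoving distance $\chi$. Each term is quadratic in $\Delta t$. Their sum is thus proportional to the bin width and vanishes as the bins are refined.

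Equation~(\ref{eq:count}) is recovered by multiplying each term by $V_{\rm obs}/\Delta V_c$. CJK use $\Delta t=10^7$ yr and $z\le20$, where $\chi<11.0$ Gpc. Hence $\Delta V_c<98\,{\rm Gpc^3}$, and in every bin
\begin{equation}\label{eq:factor}
V_{\rm obs}/\Delta V_c>122 .
\end{equation}
With their masses, spins and rates unchanged, the stellar budget therefore exceeds $1.3\times10^{95}\,k$.

\section{Cosmological Implications}\label{sec:implications}

\subsection{An Earlier Thermodynamic Crossover}

The CMB entropy density is $1.48\times10^9\,k\,{\rm m^{-3}}$, or $5.2\times10^{89}\,k$ in $V_{\rm obs}$ \citep{Egan2010}. Equation~(\ref{eq:factor}) holds bin by bin. At $z=12.6$, where the sum of CJK reaches their photon entropy, the recounted sum is already more than $120$ times larger.

We can locate the crossover using their fit to the high-redshift tail. Anchored at their peak, it gives $1.43\times10^{90}(z/4.55)^{-4.82}\,k$ per bin, which is at least $1.13\times10^{87}\,k$ for $4.55\le z\le20$. After recounting, each bin contributes more than $1.37\times10^{89}\,k$. Four bins, or 40 Myr, then suffice to pass the CMB. The universe is 178 Myr old at $z=20$, and 218 Myr old at $z\simeq17.3$. For this fit,
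\begin{equation}
z_{\rm cross}>17 .
\end{equation}
The crossover precedes the phase of over-massive black hole galaxies at $z=9$--$12$, with which CJK found it to coincide.

This redshift still depends on an extrapolated merger rate, and heavier binaries could only make it earlier. By Eq.~(\ref{eq:g}), one merger of two nonspinning $2.2\times10^6M_\odot$ black holes generates more entropy than all the CMB photons in $V_{\rm obs}$.

\subsection{The PBH Floor}

CJK adopt the PBH merger rate $\mathcal R=\mathcal R_0(t/t_0)^{-34/37}$ \citep{Sasaki2016}, and find a crossover at $z\simeq18.7$ for a dark matter fraction $f_{\rm PBH}=10^{-5}$. Under this law, the $e$-fold of time ending at $t$ contributes
\[
\tfrac{37}{3}\left(1-e^{-3/37}\right)\mathcal R_0t_0\,(t/t_0)^{3/37}\,\Delta S
\]
to the entropy density. Early epochs therefore matter almost as much as late ones.

For nonspinning $30+30\,M_\odot$ binaries, $\Delta S=1.06\times10^{80}\,k$. The $e$-fold before matter--radiation equality, at $t\simeq5\times10^4$ yr, then exceeds the CMB entropy whenever $\mathcal R_0>10^{-4}\,{\rm Gpc^{-3}\,yr^{-1}}$. Equation~(10) of CJK gives $\mathcal R_0\simeq2\times10^3\,{\rm Gpc^{-3}\,yr^{-1}}$ at $f_{\rm PBH}=10^{-5}$. It still gives $0.1\,{\rm Gpc^{-3}\,yr^{-1}}$ if the factor $f_{\rm PBH}/10^{-3}$ in it is replaced by $f_{\rm PBH}$. If the rate law holds at those times, the PBH crossover occurs in the radiation era.

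\subsection{Total Horizon Entropy \& Thermodynamic Asymmetry}

Every Kerr black hole has $S\ge2\pi m^2$. The first claim of Theorem~\ref{thm} and H\"older's inequality therefore bound the present entropy density of black holes:
\begin{equation}\label{eq:total}
s_{\rm BH}\ge2\pi\Phi_2(\infty)\ge2\pi\,(\kappa_{5/3}W_A)^{3/2}\rho_\bullet^{-1/2}.
\end{equation}
This does not use Eq.~(\ref{eq:H2}). The fiducial inputs give $s_{\rm BH}\ge2.5\times10^{23}\,k\,{\rm m^{-3}}$, or $S_{\rm BH}\ge8.9\times10^{103}\,k$.

The estimate of $3.1\times10^{104}\,k$ by \citet{Egan2010} satisfies this bound. The SMBH entry in Table~1 of CJK, $2.4\times10^{21}\,k\,{\rm m^{-3}}$, which they take from \citet{Profumo2024}, lies a factor of 100 below it. That entry cannot represent the whole SMBH population if binaries produce the PTA signal. At the mass density used by \citet{Izaurieta2026}, our merger floor is $1.1\times10^{91}\,k\,{\rm Mpc^{-3}}$. This is more than half of the total horizon entropy density they find, so mergers belong in such a history alongside accretion.

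Finally, the asymmetry between energy and entropy noted by CJK can be stated for each event. Equations~(\ref{eq:H1}) and (\ref{eq:H2}) give
\begin{equation}
\frac{\Delta S}{E_{\rm GW}}\ge\frac{2}{5\,T_H(M)},\qquad T_H(M)=\frac{1}{8\pi M}.
\end{equation}
The guaranteed entropy per unit radiated energy grows in proportion to the binary mass.

\section{Conclusion}

We have bounded the entropy generated by black hole mergers using the GW background, without a model of how the black holes were assembled. The central result, Theorem~\ref{thm}, gives the exact minimum of $\sum m_1m_2$ for any present-day mass function, allowing arbitrary accretion, arbitrary merger trees and radiative losses. For the NANOGrav amplitude it raises the merger budget from $1.1\times10^{93}\,k$ to at least $6.7\times10^{103}\,k$. It also sets a floor on the total horizon entropy. Recounting the stellar population moves its crossover with the CMB to $z>17$ for the published rate fit.

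These conclusions have three limits. The floor requires that merging binaries produce the PTA signal, or a known fraction of it. The inequalities $E_{\rm GW}\le\mu/2$ and $g\ge1/5$ are proved in the test-mass limit and for the stated prescriptions, but not for the full two-body problem. The crossover redshift inherits the uncertainty of the high-redshift merger rate. Longer PTA data sets will sharpen $A$, and resolving individual binaries would constrain the mass scale in Eq.~(\ref{eq:sumrule}). Together they would turn the floor into a measurement.

\begin{thebibliography}{}
\bibitem[Agazie et al.(2023)]{Agazie2023} Agazie, G., et al. 2023, ApJL, 951, L8
\bibitem[Barausse et al.(2012)]{BMR2012} Barausse, E., Morozova, V., \& Rezzolla, L. 2012, ApJ, 758, 63
\bibitem[Bardeen et al.(1972)]{Bardeen1972} Bardeen, J. M., Press, W. H., \& Teukolsky, S. A. 1972, ApJ, 178, 347
\bibitem[Bekenstein(1973)]{Bekenstein1973} Bekenstein, J. D. 1973, PRD, 7, 2333
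\bibitem[Buonanno \& Damour(1999)]{Buonanno1999} Buonanno, A., \& Damour, T. 1999, PRD, 59, 084006
\bibitem[Buonanno et al.(2008)]{BKL2008} Buonanno, A., Kidder, L. E., \& Lehner, L. 2008, PRD, 77, 026004
\bibitem[Carter(1968)]{Carter1968} Carter, B. 1968, Phys. Rev., 174, 1559
\bibitem[Chen et al.(2026)]{CJK} Chen, S., Jani, K., \& Kephart, T. W. 2026, arXiv:2601.13621
\bibitem[Dai et al.(2026)]{Dai2026} Dai, B., Zaldarriaga, M., \& Ali-Ha\"imoud, Y. 2026, arXiv:2610.28739
\bibitem[Dyson \& van de Meent(2023)]{Dyson2023} Dyson, C., \& van de Meent, M. 2023, CQG, 40, 195026
\bibitem[Egan \& Lineweaver(2010)]{Egan2010} Egan, C. A., \& Lineweaver, C. H. 2010, ApJ, 710, 1825
\bibitem[EPTA \& InPTA Collaborations(2023)]{EPTA2023} EPTA \& InPTA Collaborations 2023, A\&A, 678, A50
\bibitem[Frampton et al.(2009)]{Frampton2009} Frampton, P. H., Hsu, S. D. H., Kephart, T. W., \& Reeb, D. 2009, CQG, 26, 145005
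\bibitem[Gerosa et al.(2022)]{Gerosa2022} Gerosa, D., Fabbri, C. M., \& Sperhake, U. 2022, arXiv:2202.08848
\bibitem[Hawking(1971)]{Hawking1971} Hawking, S. W. 1971, PRL, 26, 1344
\bibitem[Izaurieta et al.(2026)]{Izaurieta2026} Izaurieta, F., Quinzacara, C., \& Valdivia, O. 2026, arXiv:2608.00297
\bibitem[Kephart \& Ng(2003)]{Kephart2003} Kephart, T. W., \& Ng, Y. J. 2003, JCAP, 11, 011
\bibitem[Kesden(2008)]{Kesden2008} Kesden, M. 2008, PRD, 78, 084030
\bibitem[Khan et al.(2016)]{Khan2016} Khan, S., et al. 2016, PRD, 93, 044007
\bibitem[Liepold \& Ma(2024)]{Liepold2024} Liepold, E. R., \& Ma, C.-P. 2024, arXiv:2407.14595
\bibitem[Mingarelli(2026)]{Mingarelli2026} Mingarelli, C. M. F. 2026, arXiv:2601.18859
\bibitem[Phinney(2001)]{Phinney2001} Phinney, E. S. 2001, arXiv:astro-ph/0108028
\bibitem[Planck Collaboration(2020)]{Planck2020} Planck Collaboration 2020, A\&A, 641, A6
\bibitem[Profumo et al.(2024)]{Profumo2024} Profumo, S., et al. 2024, arXiv:2412.11282
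\bibitem[Reardon et al.(2023)]{Reardon2023} Reardon, D. J., et al. 2023, ApJL, 951, L6
\bibitem[Sasaki et al.(2016)]{Sasaki2016} Sasaki, M., Suyama, T., Tanaka, T., \& Yokoyama, S. 2016, PRL, 117, 061101
\bibitem[Sato-Polito et al.(2024)]{SatoPolito2024} Sato-Polito, G., Zaldarriaga, M., \& Quataert, E. 2024, arXiv:2312.06756
\bibitem[Zhu et al.(2019)]{Zhu2019} Zhu, X.-J., Cui, W., \& Thrane, E. 2019, MNRAS, 482, 2588
\end{thebibliography}

\end{document}
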